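\documentclass[12pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\title{Three phases of annihilating\\ branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two types of particles perform branching random walk on $\Z^d$ and annihilate in pairs when they meet.
We show that the possibility of coexistence depends on the tail of the jump distribution, and that the dependence is not monotone.
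With exponential tails the types can coexist.
With stretched exponential tails one of them almost surely dies out, in every dimension.
With polynomial tails coexistence is possible again.
For regular jump distributions $\mu(x)\asymp e^{-\psi(|x|)}$ we locate both transitions.
The first occurs where exponential moments are lost.
The second occurs where $\psi$ is roughly a functional square root of the logarithm, and has critical exponent $\frac12+\frac1d$.
\end{abstract}

\section{Introduction}

An {\bf annihilating branching random walk} (ABRW) is a system of particles of $k\ge2$ types on $\Z^d$.
Each particle splits at rate $\beta>0$ into two particles of its own type at its own site.
It also jumps at rate $1$, with increments drawn from a law $\mu$.
When a particle lands on a site held by another type, it is removed together with one of the particles there.
We always start from finitely many particles, with every type represented and no site holding two types.
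The event that no type ever dies out is called {\bf coexistence}.

Ahlberg, Griffiths, Janson and Morris~\cite{AGJM} proved, for a closely related urn scheme, that two types cannot coexist on a finite connected graph.
Ahlberg, Angel and Kolesnik~\cite{AAK} proved that they can when the particles are Brownian motions on the line.
They attributed the difference to the unboundedness of space, and asked which annihilating branching random walks admit coexistence \cite[Section 6.1]{AAK}.

We answer this question for jump laws with regular tails, outside one critical window.
It turns out that unbounded space is not enough.
As the tail of $\mu$ gets heavier, coexistence first disappears and then comes back.

Let $|\cdot|$ be the Euclidean norm.
We suppose that $\mu$ is symmetric and that, for some constants $c,C>0$,
\[
c\,e^{-\psi(|x|)}\le\mu(x)\le C\,e^{-\psi(|x|)},\qquad x\in\Z^d,
\]
where $\psi$ is continuous, increasing and concave on $[0,\infty)$, with $\psi(0)=0$.
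Put
\[
\kappa(r):=\psi(r)/r .
\]
We call $\mu$ {\bf regular} if in addition:
\begin{enumerate}[label=(R\arabic*)]
\item $\psi$ is regularly varying, with some index $\gamma\in[0,1]$;
\item $\psi(r)/\log r$ is eventually monotone, with a limit in $(d,\infty]$;
\item if $\gamma=1$ and $\kappa(r)\to0$, then $\kappa(r)=o\big(\kappa(\log^4r)^4\big)$.
\end{enumerate}
The last condition only excludes $\kappa$ that tend to zero extremely slowly or irregularly.
It holds, for instance, when $1/\kappa$ is a power of any iterate of the logarithm.

\begin{thm}\label{thm:main}
Let $d\ge1$, $\beta>0$, and let $\mu$ be regular. Put
\[
\alpha_d:=\frac12+\frac1d .
\]
\begin{enumerate}[label=(\alph*)]
\item If $\kappa(r)\not\to0$, then coexistence has positive probability for every $k\ge2$.
\item If $\kappa(r)\to0$ and, for some $\alpha<\alpha_d$,
\[
\lim_{r\to\infty}\frac{\psi(\psi(r)^\alpha)}{\log r}=\infty,
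\]
then coexistence of two types has probability zero.
\item If, for some $\alpha>\alpha_d$,
\[
\lim_{r\to\infty}\frac{\psi(\psi(r)^\alpha)}{\log r}=0,
\]
then coexistence has positive probability for every $k\ge2$.
\end{enumerate}
\end{thm}

Part (a) holds for every fully supported $\mu$ with an exponential moment.
It is an adaptation of \cite{AAK}, included to complete the picture.
The new results are (b) and (c).
For the usual families of tails, the theorem reads as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llc}
\hline
$\psi(r)$ for large $r$ & & coexistence of two types\\
\hline
$r^a$ & $a\ge1$ & possible\\
$r/(\log r)^a$ & $a>0$ & impossible\\
$r^a$ & $0<a<1$ & impossible\\
$\exp((\log r)^a)$ & $0<a<1$ & impossible\\
$(\log r)^a$ & $a>1$ & possible\\
$a\log r$ & $a>d$ & possible\\
\hline
\end{tabular}
\end{center}
In particular, the second transition is not detected by moments.
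The laws with $\psi(r)=(\log r)^2$ and $\psi(r)=\sqrt r$ both have all polynomial moments and no exponential moment, yet they lie in different phases.

In the middle phase we also identify the winner.
Call the two types {\bf positive} and {\bf negative}, and let $Z_t(x)$ be the number of positive particles at $x$ at time $t$ minus the number of negative ones.
The normalized total charge is a martingale, with an almost sure limit
\[
W:=\lim_{t\to\infty}e^{-\beta t}\sum_xZ_t(x).
\]

\begin{thm}\label{thm:winner}
Under the assumptions of Theorem \ref{thm:main}(b), almost surely one of the following occurs.
Either all particles are annihilated in finite time, or $W\ne0$ and the type whose sign is opposite to that of $W$ dies out in finite time.
\end{thm}

Here is a heuristic for the three phases, which plays no role in the proofs.
With light tails, the front is fed by particles that are already close to it, so different types can keep control of different directions.
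Without exponential moments, a site at distance $r$ is first reached around time $\psi(r)/\beta$, by one long jump from the bulk.
The bulk belongs to the majority type.
The minority can only live in remote colonies, and each of these is eventually swamped.
To survive, it must keep founding new ones.

Among the $r^d$ or so sites at distance $r$, the luckiest is colonized about $(d/\beta)\log r$ units of time early.
This gives its colony a head start of a factor $r^d$.
By time $t$ the colony has spread over $t^{d/2}$ sites, while immigration from the bulk has accumulated a factor $t$.
So the colony is swamped when $r^d\approx t^{1+d/2}$, that is, when $r\approx t^{\alpha_d}$.
The share of the minority at time $t$ is therefore about $\exp(-\psi(t^{\alpha_d}))$.
The number of colonies that it founds at distance $r$ is then about
\[
r^d\exp\big(-\psi(\psi(r)^{\alpha_d})\big),
\]
and Theorem \ref{thm:main} says, roughly, that it can survive when this number is large.

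\begin{remark}
No function in Hardy's logarithmico-exponential class lies in the window between (b) and (c).
Indeed, such a function tending to infinity has an integer level, which is $0$ for $r$ and $-1$ for $\log r$, and levels add under composition \cite{Ros}.
If $\psi(r)=o(r)$ is in this class and $\lim\psi(r)/\log r>d$, then a bounded modification of $\psi$ is regular.
It falls under (b) if its level is $0$ and under (c) if its level is $-1$.
\end{remark}

\subsection{Background}

For first-passage competition between two types of equal strength, coexistence was established by H\"aggstr\"om and Pemantle~\cite{HP} in the plane, and by Garet and Marchand~\cite{GM} and Hoffman~\cite{Hof} in all dimensions.
Amir, Elboim and Kozma~\cite{AEK} have recently shown that it fails in the planar Richardson model with unequal rates.
Competing branching random walks that color the sites they visit were studied by Deijfen and Vilkas~\cite{DV} and Ghosh and Jahnel~\cite{GJ}.
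The latter prove coexistence for identical light-tailed walks, and obtain non-coexistence from an asymmetry between the types.
Long-range first-passage competition on the torus was studied by Lodewijks and Maitra~\cite{LM}.
In Theorem \ref{thm:main}(b), by contrast, the types are identical and the space is infinite.

Annihilating branching systems on $\Z^d$ with infinite initial configurations are treated in \cite{AGJ}.
For finite initial configurations the closest work is \cite{AAK}, where it is also observed that the proof of coexistence carries over to simple random walk on $\Z$ and $\Z^2$.
That proof rests on additive martingales, which require exponential moments.
We know of no earlier result on coexistence for ABRW without them.

Single-type branching random walks without exponential moments have mostly been studied through their extremes and fronts, see, e.g., \cite{Dur,Gan,DGH,GMV}.
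We need information of a different kind, namely the number of particles at each single site, uniformly from the origin to the front.

A non-monotone effect of long jumps has been reported in population genetics.
Simulations and scaling arguments suggest that an expanding population keeps its neutral diversity under short-range and under very long-range dispersal, but loses it in between; see Bialozyt, Ziegenhagen and Petit~\cite{BZP} and Paulose and Hallatschek~\cite{PH}.
Those models have saturating densities, and the transitions in \cite{PH} occur among power laws.
Theorem \ref{thm:main} proves an effect of this kind for ABRW, with quite different thresholds.

\subsection{Outline}

Extinction is proved in two steps.
First we show that the sign of $W$ determines the type at every site of a large ball, whose radius is nearly $t^{\alpha_d}$ when $\gamma=0$.
It follows that the minority is a very small fraction of the population.
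Then we restart the process, and show that at each single site the descendants of the majority outnumber those of the minority.
The difficulty is at the front, where particle numbers are not concentrated and the mean is not given by a simple formula.
We handle this by a general bound on occupation numbers, which loses only polynomial factors and needs no asymptotics for the random walk.

Section \ref{sec:brw} contains this bound and some estimates for the walk.
In Section \ref{sec:coex} we recall the conservative coupling of \cite{AGJM,AAK} and prove parts (a) and (c) of Theorem \ref{thm:main}.
In Section \ref{sec:charge} we show that $W$ does not vanish and that it governs the bulk.
Theorem \ref{thm:winner}, which implies part (b), is proved in Section \ref{sec:extinction}.
Section \ref{sec:open} lists what remains open.

\section{Random walk and BRW estimates}\label{sec:brw}

\subsection{Notation and elementary bounds}

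Let $X_t$ be the random walk started at the origin, $p_t(x)=\P(X_t=x)$, and $m_t=e^{\beta t}p_t$.
A {\bf free BRW} is the system without annihilation.
If $Y_t(x)$ is its number of particles at $x$, then $\E Y_t=Y_0*m_t$.
We write $B(z,b)$ for the ball of radius $b$ around $z$ in $\Z^d$, and $B(b)=B(0,b)$.
Constants $c,C>0$ may change from line to line.

Let $J_t$ be the number of jumps up to time $t$, and $J_t(A)$ the number with increment in $A$.
For $\ell\le\infty$, let $\cE_\ell$ be the event that none of these jumps is longer than $\ell$.
The jumps form a Poisson process, so the Mecke formula gives, for $A\subset B(\ell)$,
\begin{equation}\label{eq:mecke}
\E[J_t(A);X_t=x,\ \cE_\ell]=t\sum_{z\in A}\mu(z)\,\P(X_t=x-z,\ \cE_\ell).
\end{equation}
By concavity, $\kappa$ is non-increasing, $x\mapsto\psi(|x|)$ is subadditive, and
\begin{equation}\label{eq:concave}
\psi(r+h)\le\psi(r)+\kappa(r)h,\qquad r,h>0.
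\end{equation}

For the rest of this section we assume that $\mu$ is regular and
\begin{equation}\label{eq:A}
\kappa(r)\to0,\qquad \psi(r)/\log r\to\infty .
\end{equation}
Then $\sum_z|z|^je^{-a\psi(|z|)}<\infty$ for all $a,j>0$, and so $\mu(|z|>\ell)\le Ce^{-3\psi(\ell)/4}$.
By (R2), $\psi(r^\lambda)\ge\lambda\psi(r)$ for $\lambda\ge1$ and large $r$.
The walk is symmetric with finite variance, and $p_t(x)\ge p_{t-1}(0)p_1(x)$.
Hence
\begin{equation}\label{eq:lower}
p_t(x)\ge c\,t^{-d/2}e^{-\psi(|x|)},\qquad t\ge1 .
\end{equation}
By subadditivity, for $0<a<1$,
\begin{equation}\label{eq:subadd}
\E e^{a\psi(|X_t|)}\le e^{c(a)t},\qquad c(a):=\sum_z\mu(z)\big(e^{a\psi(|z|)}-1\big)<\infty,
\end{equation}
and $c(a)\to0$ as $a\to0$.

Put $c_1=1/(2\sqrt d)$. We have
\begin{equation}\label{eq:trunc}
\E\big[e^{\theta|X_t|};\cE_\ell\big]\le2^de^{C\theta^2t},\qquad0\le\theta\le c_1\kappa(\ell).
\end{equation}
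Indeed, $e^{\theta|x|}\le\sum_\sigma e^{\theta\sigma\cdot x}$, summed over $\sigma\in\{\pm1\}^d$.
For $|z|\le\ell$ we have $\theta|\sigma\cdot z|\le\psi(|z|)/2$, and so $\sum_{|z|\le\ell}\mu(z)(\cosh(\theta\sigma\cdot z)-1)\le C\theta^2$.
Taking $\ell=L$ and $\theta=\min\{c_1\kappa(L),cL/t\}$ yields the Fuk--Nagaev type bound
\begin{equation}\label{eq:FN}
\P(|X_t|>L)\le Ct\exp\big(-c\min\{\psi(L),L^2/t\}\big),\qquad t\ge1 .
\end{equation}

\subsection{Comparing transition probabilities}

\begin{lemma}\label{lem:poisson}
There are $c,C>0$ such that, for $1\le\phi\le ct$, $|y|\le\sqrt{\phi t}$ and all $x$,
\[
p_t(x+y)\le e^{C|y|\sqrt{\phi/t}}\,p_t(x)+e^{-\phi}.
\]
\end{lemma}

\begin{proof}
Let $N_i$ be the number of jumps equal to the unit vector $e_i$.
These are independent Poisson variables with means $\mu(e_i)t$, and $X'=X_t-\sum_iN_ie_i$ is independent of them.
If $\pi$ is the law of $(N_1,\dots,N_d)$, then
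\[
p_t(x+y)=\sum_n\pi(n)\,\P(X'=x+y-n).
\]
Take a large constant $A$, and then $c$ small.
By Chernoff's bound, those $n$ with $|n_i-\mu(e_i)t|>A\sqrt{\phi t}$ for some $i$ have total mass at most $e^{-\phi}$.
Within distance $(A+1)\sqrt{\phi t}$ of the mean, consecutive Poisson probabilities have ratio $1+O(\sqrt{\phi/t})$.
So all other $n$ satisfy $\pi(n)\le e^{C|y|\sqrt{\phi/t}}\pi(n-y)$, and the claim follows by summing.
\end{proof}

The next lemma says that, seen from far away in space-time, the starting point of the walk matters little.
This is where the absence of exponential moments enters.

\begin{lemma}\label{lem:harnack}
There is a constant $C_1$ such that the following holds for large $r$, with $\theta(r):=C_1\sqrt{\kappa(r)}$.
If $u\ge1$, $r/2\le\max\{u,|x|\}\le r$ and $|y|\le r/4$, then
\[
p_u(x-y)\le r^3e^{\theta(r)|y|}\,p_u(x).
\]
\end{lemma}

\begin{proof}
Put $\phi=2\psi(r)$, so that $p_u(x)\ge e^{-\phi}$ by \eqref{eq:lower}.
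Suppose first that $u\ge r/2$.
For $|y|\le\sqrt{\phi u}$ the claim follows from Lemma \ref{lem:poisson}.
For larger $|y|$ we have $\theta(r)|y|\ge\phi$, provided $C_1\ge2$, and the claim is trivial.

Otherwise $|x|\ge r/2$, and so $|x-y|\ge r/4$.
Choose $\ell$ with $\kappa(\ell)=\sqrt{\kappa(r)}$.
By \eqref{eq:trunc},
\[
\P(X_u=x-y,\ \cE_\ell)\le C\exp\big(-\tfrac14c_1r\sqrt{\kappa(r)}+C\psi(r)\big)\le e^{-\phi}\le p_u(x),
\]
since $r\sqrt{\kappa(r)}/\psi(r)\to\infty$.
For $|z|>\ell$, \eqref{eq:concave} gives $\mu(z)\le Ce^{\kappa(\ell)|y|}\mu(z+y)$.
Using \eqref{eq:mecke} twice,
\begin{align*}
\P(X_u=x-y,\ \cE_\ell^c)
&\le u\sum_{|z|>\ell}\mu(z)p_u(x-y-z)\\
&\le Ce^{\kappa(\ell)|y|}\,\E[J_u;X_u=x].
\end{align*}
Finally, $\E[J_u;X_u=x]\le r^2p_u(x)+\E[J_u;J_u>r^2]\le r^2p_u(x)+e^{-r}$, and $e^{-r}\le p_u(x)$.
\end{proof}

For slowly varying $\psi$ we also need a local form of the one-big-jump principle.
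Much more precise results of this kind are known, see \cite{DDS}; the following has a short proof.

\begin{lemma}\label{lem:bigjump}
Suppose that $\gamma=0$, and fix $\eps\in(0,1)$.
For large $|x|$ and $1\le t\le|x|^{2-\eps}$,
\[
p_t(x)\le Ct\log|x|\;e^{-\psi(|x|)}.
\]
\end{lemma}

\begin{proof}
Let $h=|x|^{1-\eps/3}$.
Since $\psi(r)=r^{o(1)}$, we have $\kappa(h)^2t\le1$, and \eqref{eq:trunc} gives
\[
\P(X_t=x,\ \cE_h)\le C\exp(-c|x|^{\eps/3})\le e^{-\psi(|x|)}.
\]
By \eqref{eq:mecke}, paths with a jump longer than $|x|$ contribute at most $Cte^{-\psi(|x|)}$.
For the remaining paths, the length of the longest jump lies in one of $O(\log|x|)$ intervals $(\ell/2,\ell]$ with $\ell\ge h$.
Let $\theta$ be the slope of the chord of $\psi$ over $[\ell/4,\ell/2]$.
By slow variation, $\theta=o(\kappa(\ell))$.
By concavity, $\psi(|x|)\le\psi(|z|)+\theta|x-z|$ whenever $|z|>\ell/2$.
So by \eqref{eq:mecke} and \eqref{eq:trunc}, this interval contributes at most
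\[
Cte^{-\psi(|x|)}\,\E\big[e^{\theta|X_t|};\cE_\ell\big]\le Cte^{-\psi(|x|)}.\qedhere
\]
\end{proof}

\subsection{Occupation of a single site}

The second moment of $Y_u(x)$ can be far larger than the square of its mean, because of particles that get close to $x$ unusually early.
The next result shows that they can be discarded at a polynomial cost.
The proof uses cyclic shifts, a standard device in the study of BRW (see, e.g., \cite{ABR}).
We apply them to the logarithms of transition probabilities, which are only approximately additive along a path.

\begin{prop}\label{prop:occupation}
Let $Y$ be a free BRW started from one particle at the origin.
Let $r$ be large, let $1\le u\le r$ be an integer, let $|x|\le r$, and put $m=m_u(x)$.
There is a random variable $0\le\tilde Y\le Y_u(x)$ with
\[
\E\tilde Y\ge\frac m{2r},\qquad\E\tilde Y^2\le r^{6d+5}\,m\max\{1,m\}.
\]
\end{prop}

\begin{proof}
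Put $p=p_u(x)\ge e^{-2\psi(r)}$ and $H=r^{6d+3}$.
Call a path $S_0=0,S_1,\dots,S_u=x$ {\bf good} if
\[
p_n(S_n)\le Hp^{n/u},\qquad0\le n\le u .
\]
We first show that $(X_0,X_1,\dots,X_u)$ is a good path with probability at least $p/(2u)$.

Let $S$ be this path conditioned on $X_u=x$.
If the walk leaves $B(r^6)$ before time $u$, then it makes more than $r^2$ jumps or a jump longer than $r^4$.
This has unconditional probability at most $e^{-r^2}+Cre^{-3\psi(r)}\le p/4$.
Next, for $i<j$, the conditional law of $S_i$ given $S_j$ is
\[
z\mapsto p_i(z)\,p_{j-i}(S_j-z)/p_j(S_j).
\]
The points of $B(r^6)$ of mass less than $1/H$ have total mass at most $(3r^6)^d/H$.
A union bound over $i,j$ shows that, with probability at least $1/2$,
\begin{equation}\label{eq:additive}
p_i(S_i)\,p_{j-i}(S_j-S_i)\ge p_j(S_j)/H,\qquad0\le i\le j\le u .
\end{equation}

Suppose that \eqref{eq:additive} holds.
Choose $0\le j<u$ to maximize $p_j(S_j)p^{-j/u}$, noting that this quantity equals $1$ at both $j=0$ and $j=u$.
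Shift the increments of $S$ cyclically so as to start at time $j$.
The shifted path is good.
Indeed, for $n\le u-j$, the Chapman--Kolmogorov equation gives
\[
p_n(S_{j+n}-S_j)\le\frac{p_{j+n}(S_{j+n})}{p_j(S_j)}\le p^{n/u},
\]
and for $n=u-j+i$ with $0\le i\le j$ it gives, together with \eqref{eq:additive},
\[
p_n(x-S_j+S_i)\le\frac p{p_{j-i}(S_j-S_i)}\le Hp\,\frac{p_i(S_i)}{p_j(S_j)}\le Hp^{n/u}.
\]
Each of the $u$ shifts preserves the law of $S$, so $S$ is good with probability at least $1/(2u)$, as claimed.

Now let $\tilde Y$ count the particles at $x$ at time $u$ whose ancestral positions $\xi_0,\dots,\xi_u$ satisfy
\begin{equation}\label{eq:admissible}
p_n(x-\xi_{u-n})\le Hp^{n/u},\qquad0\le n\le u .
\end{equation}
By time reversal, $\E\tilde Y\ge m/(2u)$.
The many-to-two formula reads
\[
\E[\tilde Y(\tilde Y-1)]=2\beta\int_0^ue^{\beta(2u-\tau)}Q_\tau\,d\tau ,
\]
where $Q_\tau$ is the probability that two walks, which agree up to time $\tau$ and move independently afterwards, both end at $x$ and satisfy \eqref{eq:admissible}.
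For $\tau\in[u-n-1,u-n)$, condition on the first walk, and on the second up to time $u-n$.
By \eqref{eq:admissible}, we get $Q_\tau\le e^{-\beta u}\,\E\tilde Y\cdot Hp^{n/u}$.
Therefore
\[
\E[\tilde Y(\tilde Y-1)]\le CH\,\E\tilde Y\sum_{n=0}^{u-1}m^{n/u}\le CHu\,m\max\{1,m\}.\qedhere
\]
\end{proof}

\section{Coexistence}\label{sec:coex}

\subsection{The conservative coupling}

Let $U^i_t(x)$ be the number of particles of type $i$ at $x$.
We use the following construction from \cite{AGJM} and \cite[Section 3]{AAK}.
When particles of types $i$ and $j$ would annihilate, replace them by one neutral particle with label $\{i,j\}$.
Neutral particles jump and branch, pass their label to their children, and interact with nothing.
Let $Y^i$ count the particles of type $i$ and the neutral particles whose label contains $i$.
Each $Y^i$ is a free BRW started from $U^i_0$, and
\begin{equation}\label{eq:coupling}
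Y^i_t-\sum_{j\ne i}Y^j_t\le U^i_t\le Y^i_t .
\end{equation}
For two types, $Z_t=Y^+_t-Y^-_t$.
The processes $Y^i$ are dependent, but we will only use their individual laws.
By the strong Markov property, the construction can be started afresh at any stopping time.

Since $\mu$ has full support, the ABRW can move each type to any prescribed empty site, and then branch to any prescribed larger number of particles.
So it suffices to prove coexistence from a convenient configuration of this form.

\subsection{Light tails}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We follow the argument of \cite[Section 3.3]{AAK}.
Here $\mu$ has an exponential moment.
Put $\Lambda(\theta)=\beta+\sum_z\mu(z)(e^{\theta z_1}-1)$, and fix $\theta_0>0$ such that $\Lambda(2\theta)<2\Lambda(\theta)<\infty$ on $[0,\theta_0]$.
For such $\theta$, the martingale
\[
e^{-t\Lambda(\theta)}\sum_xY^j_t(x)e^{\theta x_1}
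\]
is bounded in $L^2$.
Its limit $W^j_\theta$ is a sum of independent contributions from the initial particles, each with a finite positive mean.

For a large integer $L$, start with $n_j=\lceil\exp(\theta_0L(2k^2-j^2)/(2k))\rceil$ particles of type $j$ at $jLe_1$, for $1\le j\le k$.
With $\theta_i=i\theta_0/k$, we have
\[
\E W^j_{\theta_i}=n_je^{\theta_ijL}\asymp\exp\Big(\frac{\theta_0L}{2k}\big(2k^2+i^2-(i-j)^2\big)\Big).
\]
Apply the law of large numbers for $j=i$, and Markov's inequality for $j\ne i$.
With probability tending to $1$ as $L\to\infty$, we get $W^i_{\theta_i}>\sum_{j\ne i}W^j_{\theta_i}$ for every $i$.
By \eqref{eq:coupling}, all types then survive.
\end{proof}

\subsection{Heavy tails}

We now assume the hypothesis of Theorem \ref{thm:main}(c), which forces $\gamma=0$.
Each type will survive through an infinite chain of colonies.
A colony founded at distance $\rho$ will be followed for a time $u$, within a ball of radius $b$.
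The next lemma fixes these scales.

\begin{lemma}\label{lem:scales}
There are $0<\lambda<\alpha$ and $\delta\in(0,1)$ such that $\psi(\psi(r)^\alpha)=o(\log r)$ and the following holds for large $\rho$.
With $u=\rho^{1/\alpha}$, $b=u^\lambda$ and $w=\rho/\psi(\rho)$, for all $1\le s\le2u$,
\begin{align}
\P(|X_s|>b)&\le\rho^{-\delta},\label{eq:stay}\\
b^d\,p_s(y)&\le\rho^{d-\delta}e^{-\psi(\rho)}\qquad\text{whenever }\big||y|-\rho\big|\le4w .\label{eq:invade}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:concave}, $\psi(|y|)=\psi(\rho)+O(1)$ for these $y$.

Suppose first that $\psi(r)/\log r\to\infty$.
Take $\alpha>\alpha_d$ from the hypothesis, and $\frac12<\lambda<\alpha-\frac1d$.
Then \eqref{eq:stay} is Chebyshev's inequality.
As $1/\alpha<2$, Lemma \ref{lem:bigjump} gives $b^dp_s(y)\le u^{\lambda d+1}\rho^{o(1)}e^{-\psi(\rho)}$, and $(\lambda d+1)/\alpha<d$.

Otherwise $\psi(r)\sim a\log r$ with $d<a<\infty$, and $\psi(\psi(r)^\alpha)=o(\log r)$ for every $\alpha$.
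With $\eta=\min\{1,(a-d)/2\}$ we have $\E|X_s|^\eta\le Cs$, which gives \eqref{eq:stay} for $\lambda=2/\eta$.
Take $\alpha>(\lambda d+1+2a)/d$.
A walk that reaches $y$ in at most $u^2$ jumps makes one of length at least $\rho/(2u^2)$.
So by \eqref{eq:mecke},
\[
p_s(y)\le\P(J_s>u^2)+2u\,(\rho/u^2)^{-a+o(1)}\le u^{1+2a}\rho^{o(1)}e^{-\psi(\rho)},
\]
and \eqref{eq:invade} follows from the choice of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Fix distinct sites $x_1,\dots,x_k$.
Start the clock at a large time $t_0$, with $\lceil e^{\beta t_0}\rceil$ particles of type $j$ at $x_j$, for each $j$.
It suffices to show that any given type survives with probability tending to $1$ as $t_0\to\infty$.
Call this type red, and the others blue.
Let $U_s$ and $V_s$ be the red and blue counting measures.

\medskip\noindent{\bf The scales.}
Put $\eps=\delta/10$, $u_0=t_0$ and $\rho_0=u_0^\alpha$.
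Recursively choose $\rho_{n+1}\ge1$ such that
\begin{equation}\label{eq:rho}
\psi(\rho_{n+1})-(d-\eps)\log\rho_{n+1}=\beta u_n,
\end{equation}
which is possible by (R2), and set
\[
u_{n+1}=\rho_{n+1}^{1/\alpha},\qquad t_{n+1}=t_n+1+u_{n+1}.
\]
Below, $o(1)$ refers to $t_0\to\infty$, and is uniform in $n$.
By \eqref{eq:rho}, $u_n\le\psi(\rho_{n+1})/\beta$, and hence
\[
\rho_n\le C\psi(\rho_{n+1})^\alpha=\rho_{n+1}^{o(1)} .
\]
It follows by induction that $t_n+1\le2u_n$ for $n\ge1$.
Also, $t_0-u_0=0$, and for $n\ge1$,
\begin{equation}\label{eq:delay}
t_n-u_n=t_{n-1}+1\le C\psi(\rho_n)\le C\psi\big(\psi(\rho_{n+1})^\alpha\big)=o(\log\rho_{n+1}).
\end{equation}

Define the events
\[
\cA_n:=\Big\{\int_{t_n}^{t_n+1}U_s\big(B(2\rho_n)\big)\,ds\ge\rho_n^{-\eps}e^{\beta u_n}\Big\}.
\]
With probability $1-o(1)$, fewer than $e^{\beta t_0}/2$ jumps occur during the first $\rho_0^{-\eps/2}$ units of time.
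Each jump removes at most one red particle from its initial site, so $\P(\cA_0)=1-o(1)$.
We will show that
\begin{equation}\label{eq:step}
\P(\cA_n\setminus\cA_{n+1})\le C\rho_{n+1}^{-\eps}.
\end{equation}
These bounds sum to $o(1)$, and red survives if all $\cA_n$ occur.
So \eqref{eq:step} proves the theorem.

Fix $n$. Write $\rho=\rho_{n+1}$ and $t=t_{n+1}+1$, and let $u=u_{n+1}$, $b$ and $w$ be as in Lemma \ref{lem:scales}.
Consider the shells
\[
S=\{y:\rho\le|y|\le\rho+w\},\qquad S^+=\{y:\big||y|-\rho\big|\le3w\}.
\]
Both have cardinality of order $\rho^{d-1}w=\rho^{d-o(1)}$, and $\mu\asymp e^{-\psi(\rho)}$ on $S$.

\medskip\noindent{\bf A colony is founded.}
Let $\sigma$ be the first time in $[t_n,t_n+1]$ at which a red particle in $B(2\rho_n)$ makes a jump with increment in $S$, with $\sigma=\infty$ if there is none.
On $\cA_n$, by \eqref{eq:rho}, the integrated rate of such jumps is at least
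\[
\mu(S)\rho_n^{-\eps}e^{\beta u_n}=\rho^{\eps-o(1)} .
\]
Hence $\P(\cA_n,\ \sigma=\infty)\le\exp(-\rho^{\eps/2})$.
On $\{\sigma<\infty\}$, let $z$ be the landing site and $B=B(z,b)$.
Since $2\rho_n+b\le w$, we have $B\subset S^+\subset B(2\rho)$.
Note also that $u+1\le t-\sigma\le u+2$.

\medskip\noindent{\bf It has few enemies.}
The process $M_s=(V_s*m_{t-s})(S^+)$, for $t_0\le s\le t$, is a non-negative supermartingale.
By \eqref{eq:invade}, \eqref{eq:rho} and \eqref{eq:delay},
\[
M_{t_0}\le Ce^{\beta t}\,|S|\,b^{-d}\rho^{d-\delta}e^{-\psi(\rho)}\le|S|\,b^{-d}\rho^{2\eps-\delta}e^{\beta u}.
\]
By the maximal inequality, $\sup_sM_s\le\rho^\eps M_{t_0}$ with probability at least $1-\rho^{-\eps}$.

Given $\sigma$, the history before $\sigma$, and the particle that jumps, the increment has law $\mu(\,\cdot\mid S)$.
So each site lies in $B$ with conditional probability at most $Cb^d/|S|$.
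It follows that
\[
H:=(V_{\sigma-}*m_{t-\sigma})(B)
\]
has conditional mean at most $Cb^dM_{\sigma-}/|S|$.
By Markov's inequality, except on an event of probability $C\rho^{-\eps}$,
\begin{equation}\label{eq:H}
H\le\rho^{5\eps-\delta}e^{\beta u}=\rho^{-5\eps}e^{\beta u}.
\end{equation}
A single blue particle at $z$ would contribute at least $e^{\beta u}/2$ to $H$, by \eqref{eq:stay}.
So on \eqref{eq:H} the red particle lands safely, and $V_\sigma=V_{\sigma-}$.

\medskip\noindent{\bf The colony grows.}
Suppose that \eqref{eq:H} holds, and restart the coupling at time $\sigma$.
By \eqref{eq:coupling}, $U_s\ge P_s-N_s$, where $P$ is a free BRW started from one particle at $z$, and $\E N_s=V_\sigma*m_{s-\sigma}$.
Here and below, expectations are conditional on the history up to time $\sigma$.
For $s\in[t-1,t]$ we have $m_{s-\sigma}\le e\,m_{t-\sigma}$.
Using \eqref{eq:H} and \eqref{eq:stay},
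\[
\E\int_{t-1}^t\big(N_s(B)+P_s(B^c)\big)\,ds\le C\rho^{-5\eps}e^{\beta u}.
\]
So this integral is at most $\rho^{-\eps}e^{\beta u}$, except with probability $C\rho^{-4\eps}$.
The total size of $P$ is non-decreasing, and at time $\sigma+u\le t-1$ it is geometric with mean $e^{\beta u}$.
It therefore exceeds $2\rho^{-\eps}e^{\beta u}$ throughout $[t-1,t]$, except with probability $2\rho^{-\eps}$.
When both bounds hold,
\[
\int_{t-1}^tU_s(B)\,ds\ge\rho^{-\eps}e^{\beta u},
\]
and $\cA_{n+1}$ occurs. This proves \eqref{eq:step}.
\end{proof}

\section{The total charge}\label{sec:charge}

From now on there are two types.
The limit $W$ exists, since $Z=Y^+-Y^-$ and the total sizes of $Y^\pm$ are Yule processes.

\subsection{Non-vanishing of the limit}

Let $\mathcal S$ be the event that the system is never empty.
The following is the analogue of results in \cite{AGJM} and \cite[Section 4]{AAK}.
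We use their coupling of two systems that differ by one particle, with a slightly shorter conclusion.

\begin{prop}\label{prop:nonzero}
We have $\P(\{W=0\}\cap\mathcal S)=0$.
\end{prop}

\begin{proof}
For a finitely supported $\xi:\Z^d\to\Z$, let $f(\xi)$ be the probability of $\{W=0\}\cap\mathcal S$ when $Z_0=\xi$.
We claim that
\begin{equation}\label{eq:f}
f(\xi)+f(\xi+\delta_x)\le1 .
\end{equation}
Couple $Z\le Z'$, started from $\xi$ and $\xi+\delta_x$, as follows.
At each site $y$, pair as many particles of $Z$ and $Z'$ of the same type as possible, and let paired particles act in unison.
This leaves $Z'(y)-Z(y)$ unpaired particles, each either positive in $Z'$ or negative in $Z$.
A jump or a split of an unpaired particle changes $Z'-Z$ just as it would change a free BRW.
So $Z'-Z$ is a free BRW started from $\delta_x$, whose normalized size has an almost surely positive limit.
The two values of $W$ are therefore almost surely different, which gives \eqref{eq:f}.

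By the Markov property and L\'evy's 0--1 law, $f(Z_t)\to1$ almost surely on $\{W=0\}\cap\mathcal S$.
On $\mathcal S$ there are almost surely arbitrarily late branching times $\tau$.
At each of them $Z_\tau=Z_{\tau-}\pm\delta_x$ for some $x$, so that $f(Z_{\tau-})+f(Z_\tau)\le1$.
This is incompatible with $f(Z_t)\to1$.
\end{proof}

\subsection{The majority rules the bulk}

Assume that $\mu$ is regular and satisfies \eqref{eq:A}.
If $\gamma=0$, fix any $\alpha'\in(\frac12,\alpha_d)$.
Define
\begin{equation}\label{eq:L}
L=L(s):=
\begin{cases}
s^{\alpha'}&\gamma=0,\\
s^{1/2+\gamma/5}&0<\gamma<1,\\
s\,\kappa(s)^2&\gamma=1 .
\end{cases}
\end{equation}
In all cases $\log s=o(\psi(L))$ and $\psi(L)=o(s)$.
Moreover,
\begin{equation}\label{eq:Lsmall}
L^2=o\big(s\,\psi(L)\big)\qquad\text{if }\gamma>0 .
\end{equation}
For $\gamma<1$ this holds because $\psi(L)\ge s^{\gamma/2-o(1)}$, and for $\gamma=1$ because $\psi(L)\ge L\kappa(s)$.

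\begin{prop}\label{prop:bulk}
Almost surely on $\{W>0\}$, for all large integers $s$, we have $Z_s(x)>0$ for every $|x|\le L(s)$, and $Z_s(0)\ge e^{\beta s}s^{-d}$.
\end{prop}

\begin{proof}
We write $Z_s$ as the mean evolution of $Z_T$, for a fixed large $T$, plus the noise created after time $T$.
Let $D_n=e^{-\beta n}(Z_n-Z_{n-1}*m_1)$.
For integers $0\le T<s$,
\[
e^{-\beta s}Z_s=e^{-\beta T}Z_T*p_{s-T}+\sum_{n=T+1}^sD_n*p_{s-n}.
\]
By \eqref{eq:lower}, $p_{s-T}\ge p_{n-T}(0)\,p_{s-n}\ge cn^{-d/2}p_{s-n}$.
Hence, pointwise,
\begin{equation}\label{eq:duhamel}
e^{-\beta s}Z_s\ge e^{-\beta T}Z_T*q-C\nu_T*q,
\end{equation}
where
\[
q:=p_{s-T},\qquad\nu_T(z):=\sum_{n>T}n^{d/2}|D_n(z)| .
\]

\medskip\noindent{\bf The size of the noise.}
For a free BRW started from one particle, $\E Y_1(z)^2\le Cp_1(z)$, since the positions are independent of the genealogy.
Restart the coupling at time $n-1$.
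It follows that the conditional first and second absolute moments of $e^{\beta n}D_n(z)$ are both at most $C(|Z_{n-1}|*m_1)(z)$.
This has mean at most $C(|Z_0|*m_n)(z)\le Ce^{\beta n}p_{n+1}(z)$, as $p_n(z-y)p_1(y)\le p_{n+1}(z)$.
Thus
\begin{equation}\label{eq:noise}
\E|D_n(z)|\le C\min\big\{p_{n+1}(z),\ e^{-\beta n/2}p_{n+1}(z)^{1/2}\big\}.
\end{equation}
Fix $a>0$ so small that $c(4a)\le\beta/2$ in \eqref{eq:subadd}.
By Cauchy--Schwarz, $\sum_zp_{n+1}(z)^{1/2}e^{a\psi(|z|)}\le Ce^{\beta n/4}$.
So the quantity
\[
\|\nu_T\|:=\sum_z\nu_T(z)e^{a\psi(|z|)}
\]
has finite mean for $T=0$, and tends to $0$ almost surely as $T\to\infty$.

\medskip\noindent{\bf The main term.}
Fix $T$, let $s\to\infty$, and put $\phi=2\psi(L)$.
By \eqref{eq:lower},
\begin{equation}\label{eq:qlow}
q(x)\ge e^{-(1+o(1))\psi(L)}\ge e^{-\phi},\qquad|x|\le L .
\end{equation}
Lemma \ref{lem:poisson}, applied with $2\phi$, gives for all $x$ that
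\begin{equation}\label{eq:qratio}
q(x-z)\le e^{\eta|z|}q(x)+e^{-2\phi},\qquad|z|\le\sqrt{\phi s},
\end{equation}
where $\eta=C\sqrt{\phi/s}\to0$.
In particular, for fixed $z$, we have $q(x-z)/q(x)\to1$ uniformly in $|x|\le L$.
So the first term in \eqref{eq:duhamel} equals $(e^{-\beta T}\sum_yZ_T(y)+o(1))\,q(x)$.
We claim that, almost surely,
\begin{equation}\label{eq:claim}
\limsup_{s\to\infty}\ \max_{|x|\le L}\ \frac{(\nu_T*q)(x)}{q(x)}\le2\|\nu_T\| .
\end{equation}
Granted this, on $\{W>0\}$ we can choose $T$ such that $e^{-\beta s}Z_s(x)\ge Wq(x)/2$ for all large $s$ and $|x|\le L$.
As $q(0)\ge cs^{-d/2}$, the proposition follows.

\medskip\noindent{\bf Proof of \eqref{eq:claim} for $\gamma>0$.}
By regular variation there is a constant $M\ge1$ with $a\psi(ML)\ge\phi$ for large $s$.
By \eqref{eq:Lsmall}, we have $ML\le\sqrt{\phi s}$ and $\eta=o(\kappa(L))$, so that $\eta\le a\kappa(ML)$.
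For $|z|\le ML$, \eqref{eq:qlow} and \eqref{eq:qratio} now give $q(x-z)\le2e^{a\psi(|z|)}q(x)$.
For $|z|>ML$ the same holds, because $q(x-z)\le1\le e^\phi q(x)$.
This proves \eqref{eq:claim}.

\medskip\noindent{\bf Proof of \eqref{eq:claim} for $\gamma=0$.}
Since $\alpha'<\alpha_d$, we can fix $\eps>0$ with
\begin{equation}\label{eq:exponent}
(\alpha'+\eps)(d+\eps)<1+d\big(\tfrac12-\eps\big),\qquad\eps<\tfrac12 .
\end{equation}
Put $A=s^{1/2-\eps}$ and $A'=s^{\alpha'+\eps}$.
Now $\phi=s^{o(1)}$, so $\eta A\to0$.
By \eqref{eq:qratio}, the sites $|z|\le A$ contribute at most $2\|\nu_T\|q(x)$ to $(\nu_T*q)(x)$.
We show that the other sites contribute $o(q(x))$, uniformly in $|x|\le L$.

Let $F(z)=\nu_0(z)e^{\psi(|z|)}$.
For $n\le4\psi(|z|)/\beta$, use the first bound in \eqref{eq:noise} and Lemma \ref{lem:bigjump}.
For larger $n$, use the second bound.
This gives $\E F(z)\le|z|^{o(1)}$, and so, almost surely,
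\[
K:=\sum_zF(z)(1+|z|)^{-d-\eps}<\infty .
\]
In particular, for $|z|>A'$,
\[
\nu_0(z)\le e^{-(1-o(1))\psi(A')}\le e^{-(1+\eps/\alpha'-o(1))\psi(L)} .
\]
Since $q$ has total mass one, \eqref{eq:qlow} shows that these sites contribute $o(q(x))$.

The remaining sites contribute at most
\begin{equation}\label{eq:middle}
K(2A')^{d+\eps}\max_{|z|>A}e^{-\psi(|z|)}q(x-z).
\end{equation}
Given $|z|>A$, there are at least $cA^d$ sites $z'$ with $|z-z'|\le A/2$ and $|z'|\le|z|$.
Each satisfies $e^{-\psi(|z|)}\le C\mu(z')$ and, by \eqref{eq:qratio}, $q(x-z)\le2q(x-z')+e^{-2\phi}$.
Averaging over $z'$ and using \eqref{eq:mecke},
\begin{align*}
e^{-\psi(|z|)}q(x-z)
&\le CA^{-d}\sum_{|z'|\ge A/2}\mu(z')q(x-z')+e^{-2\phi}\\
&\le CA^{-d}s^{-1}\,\E[J;X_{s-T}=x]+e^{-2\phi},
\end{align*}
where $J$ is the number of jumps of length at least $A/2$ up to time $s-T$.
This is a Poisson variable with mean at most $1$, so
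\[
\E[J;X_{s-T}=x]\le2\phi\,q(x)+Ce^{-2\phi}\le3\phi\,q(x).
\]
As $e^{-\phi}$ decays faster than any power of $s$, the maximum in \eqref{eq:middle} is at most $A^{-d}s^{-1+o(1)}q(x)$.
By \eqref{eq:exponent}, the expression \eqref{eq:middle} is $o(q(x))$.
\end{proof}

\section{Extinction of the minority}\label{sec:extinction}

We now assume the hypotheses of Theorem \ref{thm:main}(b), with exponent $\alpha<\alpha_d$.
They imply \eqref{eq:A}, since $\psi(r)=O(\log r)$ would give $\psi(\psi(r)^\alpha)=O(\log\log r)$.
If $\gamma=0$, we take $\alpha'>\alpha$ in \eqref{eq:L}.

\subsection{The minority is small}

Put $\ell(s)=\psi^{-1}(C_0s)$, and note that $\ell(s)\ge s$ for large $s$.
By \eqref{eq:subadd} and the tail bound for $\mu$, we can choose $C_0$ such that
\begin{equation}\label{eq:range}
\P\big(\{|X_s|>\ell(s)\}\cup\cE_{\ell(s)}^c\big)\le e^{-(\beta+1)s}
\end{equation}
for large $s$.
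So, except with probability $Ce^{-s}$, all particles of $Y^\pm_s$ lie in $B(2\ell(s))$, and none has a jump longer than $\ell(s)$ in its ancestry.

To study a point at distance $r$ in space-time, we will restart the process at the much earlier time
\[
s=s(r):=
\begin{cases}
\big\lceil\psi(r^{1/4})^{\alpha/\alpha'}\big\rceil&\gamma=0,\\
\big\lceil(\log r)^{3/\gamma}\big\rceil&\gamma>0 .
\end{cases}
\]
Write $\ell=\ell(s)$, $L=L(s)$ and $g=\min\{\psi(L),L^2/s\}$, and let $\theta=\theta(r)$ be as in Lemma \ref{lem:harnack}.

\begin{lemma}\label{lem:param}
As $r\to\infty$, we have $g\le s=o(\psi(r))$ and
\[
\log r=o(g),\qquad\ell=o(r),\qquad\theta=o(\kappa(\ell)),\qquad\theta^2s=o(g).
\]
\end{lemma}

\begin{proof}
We have $g\le\psi(L)=o(s)$, and $s=o(\psi(r))$ is clear from the definition.

If $\gamma=0$, then $g=\psi(L)\ge\psi(\psi(r^{1/4})^\alpha)$, which is much larger than $\log r$ by hypothesis.
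Also $s=o(\psi(r^{1/4}))$, so $\ell\le r^{1/4}$, while $\theta=r^{-1/2+o(1)}$.
If $0<\gamma<1$, then $g=s^{2\gamma/5}\ge(\log r)^{6/5}$ by \eqref{eq:Lsmall}.
Here $\ell$ is at most a power of $\log r$, while $\theta=r^{-(1-\gamma)/2+o(1)}$.
In both cases $\theta\ell\to0$, which implies the last two claims.

If $\gamma=1$, then $g=s\kappa(s)^4=(\log r)^{3-o(1)}$ and $s\le\ell\le\log^4r$.
By (R3), $\theta=o(\kappa(\ell)^2)$.
Since $\kappa(\ell)\le\kappa(s)$, the last two claims follow.
\end{proof}

Let $Z^-_s=\max\{-Z_s,0\}$ count the negative particles.
Given $K>0$, let $\cG_r$ be the event that, at time $s=s(r)$, all particles lie in $B(r/4)$, and
\begin{equation}\label{eq:good}
Z_s(0)\ge r^K,\qquad\sum_yZ^-_s(y)e^{\theta(r)|y|}\le r^{-K}Z_s(0).
\end{equation}

\begin{lemma}\label{lem:small}
For every $K$, almost surely on $\{W>0\}$, the event $\cG_r$ occurs for all large integers $r$.
\end{lemma}

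\begin{proof}
Let $\Sigma_r$ be the sum of $e^{\theta|y|}$ over those particles of $Y^-_s$ whose position $y$ lies outside $B(L)$, and whose ancestry has no jump longer than $\ell$.
By Cauchy--Schwarz, \eqref{eq:FN}, \eqref{eq:trunc} and Lemma \ref{lem:param},
\[
\E\Sigma_r\le Ce^{\beta s}\,\P(|X_s|>L/2)^{1/2}\,\E\big[e^{2\theta|X_s|};\cE_\ell\big]^{1/2}\le e^{\beta s-2cg}
\]
for some $c>0$ and all large $r$.
Both $e^{-cg}$ and $e^{-s}$ are summable in $r$.
By Borel--Cantelli and \eqref{eq:range}, almost surely for all large $r$ we have $\Sigma_r\le e^{\beta s-cg}$, all particles lie in $B(2\ell)\subset B(r/4)$, and no ancestry contains a jump longer than $\ell$.

On $\{W>0\}$, Proposition \ref{prop:bulk} shows that for large $r$ there are no negative particles in $B(L)$.
As $Z^-_s\le Y^-_s$, the sum in \eqref{eq:good} is then at most $\Sigma_r$.
The same proposition gives $Z_s(0)\ge e^{\beta s}s^{-d}\ge e^{\beta s}r^{-d}$.
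Since $\log r=o(g)$ and $g\le s$, both inequalities in \eqref{eq:good} follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:winner}}

By Proposition \ref{prop:nonzero} and symmetry, it suffices to show that the negative type dies out almost surely on $\{W>0\}$.
Let $K$ be a large constant, depending only on $d$.

Fix a large integer $t$ and a site $|x|\le2\ell(t)$.
Put $r=\max\{t,\lceil|x|\rceil\}$, $s=s(r)$ and $u=t-s$.
Since $\psi(r)\le Ct$, Lemma \ref{lem:param} gives $s\le t/2$.
Thus $r/2\le\max\{u,|x|\}\le r$.
We claim that
\begin{equation}\label{eq:site}
\P\big(Z_t(x)<0\mid Z_s\big)\le r^{-d-2}\qquad\text{on }\cG_r .
\end{equation}

Condition on $Z_s$, assume $\cG_r$, and restart the coupling at time $s$.
Then $Z_t(x)=P-N$, where $P$ and $N$ count the particles at $x$ at time $t$ in free BRWs started at time $s$ from the positive and the negative particles.
Write $n=Z_s(0)$ and $m=m_u(x)$.
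By Lemma \ref{lem:harnack} and \eqref{eq:good},
\begin{equation}\label{eq:N}
\E N=\sum_yZ^-_s(y)\,m_u(x-y)\le r^{3-K}nm .
\end{equation}
If $nm\le r^{K/2}$, then $\P(N\ge1)\le r^{3-K/2}$, and \eqref{eq:site} follows.

Suppose that $nm>r^{K/2}$.
The $n$ positive particles at the origin show that $P$ dominates a sum of $n$ independent copies of the variable $\tilde Y$ from Proposition \ref{prop:occupation}.
By Chebyshev's inequality, and since $n\ge r^K$,
\[
\P\Big(P<\frac{nm}{4r}\Big)\le16\,r^{6d+7}\,\frac{\max\{1,m\}}{nm}\le16\,r^{6d+7-K/2}.
\]
On the other hand, \eqref{eq:N} gives $\P(N\ge nm/(4r))\le4r^{4-K}$.
Outside these two events $P>N$, whatever the dependence between $P$ and $N$.
This proves \eqref{eq:site} for large $K$.

Now sum \eqref{eq:site} over $x$, and use \eqref{eq:range} for the sites outside $B(2\ell(t))$.
We obtain
\begin{align*}
\P\big(W>0,\ Z^-_t\not\equiv0\big)
&\le\P\big(W>0,\ \cG_r\text{ fails for some }r\ge t\big)\\
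&\quad+Ce^{-t}+\sum_{x\in\Z^d}\max\{t,|x|\}^{-d-2}.
\end{align*}
By Lemma \ref{lem:small}, the right-hand side tends to $0$ as $t\to\infty$.
A type that has died out cannot return, so the negative type survives on $\{W>0\}$ with probability zero.
This proves Theorem \ref{thm:winner}, and with it Theorem \ref{thm:main}(b).
\qed

\section{Generalizations and extensions}\label{sec:open}

\subsection{More than two types}

Parts (a) and (c) of Theorem \ref{thm:main} hold for any number of types, but we have proved (b) only for two.
With three or more types there is no conserved charge, and we have no analogue of Proposition \ref{prop:nonzero}.
The obstacle is real on finite graphs, where three types can sometimes coexist although two cannot \cite{AGJM}.

\begin{question}
In the middle phase, does at most one type survive, whatever the number of types?
\end{question}

\subsection{The boundaries between the phases}

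Theorem \ref{thm:main} does not decide the critical case, in which $\psi(\psi(r)^\alpha)/\log r$ tends to $0$ for every $\alpha<\alpha_d$ and to $\infty$ for every $\alpha>\alpha_d$.
At the other boundary, condition (R3) is used only in Lemma \ref{lem:param}, and it may be an artifact of the proof.

\begin{question}
Is there an integral test for coexistence at the critical exponent? Can (R3) be dropped?
\end{question}

\subsection{Other motions}

Our proof of extinction uses the smoothness of $\mu$ through Lemma \ref{lem:harnack}.
If the support of $\mu$ is sparse, then a small displacement can give one type access to sites that the other can hardly reach.
One could also return to the setting of \cite{AAK}, and add jumps to the Brownian particles on the line.

\begin{question}
Can sparse jump laws with stretched exponential tails allow coexistence?
Do the three phases persist for annihilating branching L\'evy processes on $\mathbb R$ with a Brownian component?
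\end{question}

\end{document}
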